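\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\def\E{\mathbb{E}}
\def\val{\operatorname{val}}
\def\eps{\varepsilon}

\begin{document}
\title{Agreement in Ten Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two Bayesians with a common prior want their expectations of a bounded variable to be within $\eps$ with probability $1-\delta$. Aaronson showed that $O(1/(\delta\eps^2))$ bits, sent in as many messages, are enough, and asked whether this can be improved. For independent signals we give a deterministic protocol with \emph{ten} messages and $(\log(1/\eps)/\delta)^{O(1)}$ bits. The permission to fail is what keeps the conversation short: bringing the \emph{expected} disagreement below $\eps$ in $r$ messages can require $\Omega_r(\eps^{-1/(r+1)})$ bits.
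\end{abstract}

\section{Introduction}

Agents with a common prior cannot agree to disagree \citep{aumann}, and by announcing their expectations in turn they eventually agree \citep{gp}. The difficulty lies in the word ``eventually''. An announcement that settles the speaker's opinion changes the meaning of the listener's evidence, so it creates a new opinion to be announced. \cite{aaronson} proved that $O(1/(\delta\eps^2))$ short messages bring two expectations within $\eps$ with probability $1-\delta$, and that alternating announcements can be nearly this slow. His lower bound for general protocols is only $\Omega(\log(1/\eps))$ bits, and he left the gap open.

We ask two questions about agents whose signals are independent. How many times must the floor change hands if the total communication is to be close to logarithmic? Does the answer depend on whether a rare failure is tolerated?

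The first main result is that a fixed number of turns suffices. For every variable of interest, ten messages of total length $(\log(1/\eps)/\delta)^{O(1)}$ produce agreement. This reduces Aaronson's exponential gap to a power of the logarithm for independent signals, and greater precision calls for no further interaction.

The second main result is that nothing similar holds for expected disagreement. With any fixed number of messages, the cost is then polynomial in $1/\eps$. Together the two results determine the cost of a bounded conversation up to a polynomial. They do not settle Aaronson's problem for arbitrarily correlated signals.

\subsection{Related Literature}

The closest work is \cite{aaronson}. His logarithmic lower bound already uses independent signals, and his attenuated protocol shows on an example that deliberately weakened messages can speed up agreement. \cite{fnw} ask when agreement implies accuracy. \cite{collina} replace Bayesian rationality by calibration, and \cite{bedaywi} design protocols for joint decisions. The general guarantees in these papers are polynomial in $1/\eps$. We describe a conversation as an alternating splitting of two beliefs, as do \cite{ah} and \cite{pssz}.

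Several tools are borrowed. Lemma~\ref{l:fourier} is the computation behind the projection theorem in \cite{kaufman}. Lemma~\ref{l:refine} is an energy increment argument in the style of \cite{fk}. Lemma~\ref{l:stable} uses the first-order condition for log-optimal portfolios \citep{bc}. We remove private coins by a finite form of purification \citep{dww}. The second theorem rests on the pointer chasing bounds of \cite{nw} and \cite{yehudayoff}.

Section~\ref{s:model} sets up the model, Section~\ref{s:main} states the two theorems and Section~\ref{s:impl} draws their implications. The proofs are in the appendix.

\section{Model}\label{s:model}

\subsection{Conversations and agreement}

Alice observes $x\sim P$ and Bob observes $y\sim Q$. The signals are independent and lie in finite sets $X$ and $Y$. The variable of interest is $f:X\times Y\to[0,1]$. A variable that also depends on an unobserved state can be replaced by its expectation given $(x,y)$.

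In a \emph{protocol} the agents send messages in turn. Each message depends on the sender's signal and on the earlier messages. The protocol may depend on $(P,Q,f)$, and its \emph{length} is the largest total number of bits sent. Let $A$ and $B$ be the expectations of $f$ given the transcript and, respectively, $x$ and $y$.

\begin{defi}
The agents \textbf{$(\eps,\delta)$-agree} if $\Pr(|A-B|>\eps)\le\delta$.
\end{defi}

For measures $\alpha$ on $X$ and $\beta$ on $Y$ with total masses $|\alpha|$ and $|\beta|$, put
\[
F(\alpha,\beta)=\sum_{x,y}\alpha(x)\beta(y)f(x,y),\qquad
F_c(\alpha,\beta)=F(\alpha,\beta)-c|\alpha||\beta|,\qquad
\val(\alpha,\beta)=\frac{F(\alpha,\beta)}{|\alpha||\beta|}.
\]
The unit mass at $y$ is written $[y]$, or just $y$. After any transcript the posterior is proportional to a product $\alpha\otimes\beta$, and then $A=\val(x,\beta)$ and $B=\val(\alpha,y)$.

\subsection{Reserves}

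We build the protocol with public and private coins and remove both at the end. Private coins allow the following device.

Each agent begins as \emph{sincere}. At any time she may, with a small probability, privately become a \emph{decoy}. A decoy ignores her signal and draws each message from the distribution of a sincere agent's message given the history. The posterior on her signal is then proportional to $\mu+\alpha$. Here $\mu$ is the posterior given that she is sincere, and $\alpha$ is not changed by later messages. We call $\alpha$ a \textbf{reserve}.

At the cost of becoming a decoy with probability at most $p$, an agent can create the reserve $p\mu$ from her current $\mu$. She can hold several reserves. She can also \emph{thin} a reserve to any smaller measure, by having decoys end the conversation with suitable signal-dependent probabilities. Every run in which some agent is a decoy is counted as a failure. Reserves are useful because they move the expectation of the other agent.

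\section{Main results}\label{s:main}

\begin{thm}\label{t:upper}
There is an absolute constant $C$ such that, for all $(P,Q,f)$ and all $\eps,\delta\in(0,1/2]$, some deterministic protocol with at most ten messages and length at most $(\log_2(1/\eps)/\delta)^{C}$ makes the agents $(\eps,\delta)$-agree.
\end{thm}

The obstacle is the last announcement. Suppose Alice has stated her expectation $t$. If Bob now states his, hers moves away from $t$. We arrange instead that Bob's expectation depends on the weights of many of Alice's reserves. These weights are perturbed at random, and Bob reports the value of one weight that would make his expectation equal to $t$. His report places $y$ in a thin random slice. If his types are well spread out, the average of $f(x,\cdot)$ over this slice almost exactly equals its average over a much wider window. There are few windows, so Alice can state her expectation for all of them in advance. Bob's report then leaves her expectation where it was.

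If neither agent's types are spread out, each can describe her own type by a short list of clusters without hearing from the other. The remaining work is to keep the reserves from opening a constant gap between the two expectations.

\subsection{Agreement in expectation}

\begin{thm}\label{t:lower}
For each $r$ there is $c_r>0$ with the following property. For all sufficiently small $\eps$ there is an instance $(P,Q,f)$ on which every protocol with at most $r$ messages and $\E|A-B|\le\eps$ has length at least $c_r\eps^{-1/(r+1)}$. This holds even if coins are allowed.
\end{thm}

In this instance the digits of $f$ record a path of pointers that alternates between the agents. A small expected disagreement leaves no room for decoys, so it forces the agents to identify the whole path.

\section{Implications}\label{s:impl}

\subsection{The cost of a bounded conversation}

If $\eps\le\delta$, then $(\eps,\delta)$-agreement implies $\E|A-B|\le2\delta$. Combining both theorems with Aaronson's $\Omega(\log(1/\eps))$ bound gives the following.

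\begin{cor}
Fix $r\ge10$. For $\eps\le\delta$ and $\delta$ sufficiently small, the worst-case length needed to $(\eps,\delta)$-agree in $r$ messages is $(\log(1/\eps)/\delta)^{\Theta_r(1)}$.
\end{cor}

\subsection{Dependent signals}

Theorem~\ref{t:upper} extends to signals that are independent conditional on a variable that both agents observe: apply it for each value of that variable. Under general dependence a listener may recognize a decoy's messages as implausible, and our proof does not apply.

\section{Summary}

Two Bayesians with independent signals can agree to any precision in ten messages, with a length polynomial in the number of digits required and in $1/\delta$. With a bounded number of messages, the polynomial dependence on $1/\delta$ is necessary. We have not optimized the exponent or the number ten, and we make no claim of computational efficiency.

\appendix
\section{Proofs for Section \ref{s:main}}

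Until Section~\ref{s:lower}, $N$ is a large integer, $\eps=2^{-N}$ and $n=N^4$. We write $s\lesssim t$ for $s\le N^{O(1)}t$. \emph{Few} means $N^{O(1)}$, and \emph{typically} means outside an event of probability $O(1/N)$.

We use two facts throughout. A nonnegative variable is typically $\lesssim$ its mean, and this holds for few such variables at once. After a message with few possible values, the sender's sincere posterior is typically $\lesssim$ the previous one, pointwise. An agent who sees a typical property fail ends the conversation.

A \emph{splitting} of $\mu$ is a family of at most $2^b$ nonnegative measures $\pi_i$ with $\sum_i\pi_i\le\mu$. The number $b=N^{O(1)}$ is chosen last, and no estimate written with $\lesssim$ depends on it.

\subsection{Key lemmas}

\begin{lem}\label{l:mart}
If $Z_0,\dots,Z_T$ is a martingale in $[-1,1]$ and $\E|Z_T|\le M$, then
\[\sum_t(\E|Z_{t+1}-Z_t|)^2\le6M^2\ln(1+1/M).\]
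\end{lem}
\begin{proof}
Let $\varphi(0)=\varphi'(0)=0$ and $\varphi''(z)=1/(M+|z|)$. Taylor's formula gives
\[
\sum_t\E\frac{(Z_{t+1}-Z_t)^2}{2(M+|Z_t|+|Z_{t+1}|)}\le\E\varphi(Z_T)\le M\ln(1+1/M).
\]
Apply Cauchy--Schwarz with $\E(M+|Z_t|+|Z_{t+1}|)\le3M$.
\end{proof}

\begin{lem}\label{l:sample}
Let $(\pi_i)$ be a splitting of a probability measure $\mu$, possibly drawn with public coins. Let $\pi$ equal $\pi_i/|\pi_i|$ with probability $|\pi_i|$, and $0$ otherwise. With $O(n(b+N))$ bits an agent can turn the reserve $\mu/N$ into random reserves $\alpha_1,\dots,\alpha_n$, revealing nothing if she is sincere. There is a typical event $\mathcal T$ such that every $g:X\to[-1,1]$, with $\lambda=\E|\pi(g)|$, satisfies:
\begin{enumerate}
\item $\E|\alpha_k(g)|\le\lambda+\eps^9$ for all $k$.
\item If $\lambda\ge\eps^3$, then on $\mathcal T$, up to probability $\eps^{200}$, some $k$ has $|\alpha_k(g)|\ge\lambda N^{-7}$. If also $\E\pi(g)=0$, such values occur with both signs.
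\end{enumerate}
\end{lem}
\begin{proof}
Let $S$ be the average of $2^l$ independent copies of $\pi$, where $l$ is uniform on $\{0,\dots,10N\}$. Write $S_l$ for $S(g)$ given $l$, and let $\lambda\ge\eps^3$.

If $|\E\pi(g)|\ge\lambda/4$, then $|S_{10N}|\ge\lambda/8$ with probability at least $1/2$. Otherwise $\E|S_{10N}|\le\lambda/2$, so for some $l$,
\[
\frac{\lambda}{20N}\le\E|S_l|-\E|S_{l+1}|=2\int_0^\infty\Pr(S_l>t)\Pr(S_l<-t)\,dt .
\]
Put $t_0=\lambda/(80N)$. The right side is at most $t_0/2+2\lambda\min\{\Pr(S_l>t_0),\Pr(S_l<-t_0)\}$, so both probabilities are $\Omega(1/N)$. Hence, except with probability $e^{-\Omega(N^2)}$, among $n$ copies of $S$ one has $|S(g)|\ge t_0$. In the mean zero case both signs occur.

To transmit one copy of $S$, first delete the terms with $|\pi_i|<1/K$, where $K=2^b\eps^{-10}$. This loses expected mass at most $\eps^{10}$ and makes $S\le K\mu$. Publicly draw $T=K^2\eps^{-10}$ copies $S^{1},\dots,S^{T}$. Delete the points $x$ at which their average exceeds $2\mu(x)$. By Chebyshev's inequality this loses expected mass at most $K^2/T=\eps^{10}$.

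A decoy with signal $x$ sends the index $t$ with probability $S^t(x)/(2T\mu(x))$, and otherwise ends the conversation. Everyone else sends a uniform index. Do this separately for $n$ equal parts of the reserve. The resulting reserves are independent copies of $S/(2nN)$, up to errors of expected mass at most $\eps^9$. Let $\mathcal T$ be the event that all errors have mass at most $\eps^8$.
\end{proof}

\begin{lem}\label{l:fourier}
Let $\nu$ be a probability measure on $Y$. Let $\Phi:Y\to\mathbb R^n$ satisfy $\|\Phi(y)-\Phi(y')\|_2\ge1/2$ except with $\nu\otimes\nu$-probability $q$. Let $G(y)=G_0(y)+\kappa\langle\xi,\Phi(y)\rangle$, where $\xi$ is standard Gaussian and $G_0$ is fixed. If $\chi\in L^1\cap L^2(\mathbb R)$ has Fourier transform vanishing on $[-N/\kappa,N/\kappa]$, then for all $g:Y\to[-1,1]$,
\[
\E_\xi\int\Big|\E_\nu\big[g(y)\chi(G(y)-u)\big]\Big|^2du\le\|\chi\|_2^2\,\big(q+e^{-N^2/8}\big).
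\]
\end{lem}
\begin{proof}
We have $\E_\xi|\E_\nu ge^{i\omega G}|^2\le\E_{\nu\otimes\nu}\exp(-\omega^2\kappa^2\|\Phi(y)-\Phi(y')\|_2^2/2)$. Apply Plancherel's theorem in $u$.
\end{proof}

\subsection{Refining the signals without talking}

A \emph{grid} consists of sets $X'\subset X$ and $Y'\subset Y$, partitioned into cells $I$ and $K$ respectively. Write $P_I,Q_K$ for the conditional laws. Put $c(x,y)=F(P_I,Q_K)$ on $I\times K$, and $\|g\|=\sum_{X'\times Y'}P(x)Q(y)|g(x,y)|$. For $K\subset Y'$ define
\[
\rho(K)=\max\ \E_{y\sim Q_K}\sum_i|F(\pi_i,y)-F(\pi_i,Q_K)|,
\]
where the maximum is over splittings of $P$ restricted to $X'$. Define $\rho(I)$ symmetrically.

The grid has \emph{error} $M$ if all its cells have $\rho\le M$. It is \emph{$M$-flat} if in addition $\|c-v\|\le M$ for some constant $v$. Deleting cells does not increase the error. All partitions below have at most $2^{b/4}$ cells.

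Suppose the grid has error $M$, and let $K'(y)$ be the cell of $y$ in a refinement of Bob's partition. Then
\begin{equation}\label{e:star}
\|F(x,Q_{K'(y)})-c(x,y)\|\le2M.
\end{equation}
Indeed, replacing $x$ by $P_I$ costs at most $M$ because $\rho(I)\le M$. Replacing $K'$ by $K$ then costs at most $M$, by Jensen's inequality and $\rho(K)\le M$.

Call $H\subset Y'$ \emph{scattered with radius $\sigma$} if $\rho(H)\le4\sigma$ and, for some splitting, the pseudometric
\begin{equation}\label{e:metric}
d(y,y')=\sum_i|F(\pi_i,y)-F(\pi_i,y')|
\end{equation}
satisfies $Q_H\{y':d(y,y')\le\sigma/8\}\le16\eps^{200}$ for all $y\in H$. The definition for Alice is symmetric.

\begin{lem}\label{l:refine}
Take a grid with error $M\ge\eps^2$ and any refinement of its partitions. Let $M'=MN^{-16}$. Each partition can be refined further, using few additional bits, into three kinds of cells: \emph{kept} cells with $\rho\le M'$, scattered cells with radius at least $M'$, and \emph{discarded} cells of total probability $O(N^{-4})$.
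\end{lem}
\begin{proof}
We treat Bob. All cells start as active, and we repeat the following two operations $T=N^{41}$ times.

First, peel each active cell. While its remainder $K$ has $\rho(K)>M'$, remove a subset $K'\subset K$ that maximizes $\rho(K')\sqrt{Q(K')}$. Then $\rho(K')>M'$ and $Q(K')\ge M'^2Q(K)$. Keep the remainder once it has $\rho\le M'$. Discard it if it first falls below an $\eps$ fraction of the cell. This takes $2^{O(N)}$ removals.

Second, take each removed set $K'$. Put $\sigma=\rho(K')$, and define $d$ by a splitting that attains $\rho(K')$. Greedily remove from $K'$ balls of radius $\sigma/8$ whose remaining relative mass is at least $\eps^{200}$. Let $H$ be what is left and $h$ its relative mass. By the choice of $K'$ we have $\rho(H)\le\sigma/\sqrt h$. There are two cases.

If $h\ge1/16$, then $H$ is scattered, and only the balls stay active.

If $h<1/16$, all parts stay active. Extend $d$ to probability measures by the formula \eqref{e:metric}. The mean distance from $y$ to the conditional law of its part is at most $\sigma/4+\sqrt h\,\sigma\le\sigma/2$. So the mean distance from that law to $Q_{K'}$ is at least $\sigma/2\ge M'/2$.

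Now let $Z$ be $F(x,Q_{K(y)})-c(x,y)$ on $X'\times Y'$ and zero elsewhere, where $K(y)$ is the current cell. This is a martingale, and its $L^1$ norm is at most $2M$ by \eqref{e:star}. Let $a_t$ be the mass of the sets $K'$ in repetition $t$, let $h_t$ be the mass declared scattered, and let $\Delta_t$ be the increment of $Z$ in the second operation. The two cases give
\[a_t\le16h_t+2\E|\Delta_t|/M'.\]
By Lemma~\ref{l:mart}, $\sum_ta_t\le16+O(N^{16}\sqrt{NT})$. The active mass never increases and is at most $a_t$ after repetition $t$. So it ends as $O(N^{-4})$, and we discard it. Each repetition adds $O(N)$ bits.
\end{proof}

A \emph{rising lever of strength $\Gamma$} for $(\mu,\nu)$ at the value $c$ is either a measure $\alpha$ with $F_c(\alpha,\nu)\ge\Gamma$, or a measure $\beta$ with $F_c(\mu,\beta)\le-\Gamma$. Held as a reserve, it raises $B-A$. A \emph{falling} lever has the opposite signs.

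\begin{lem}\label{l:lever}
Take a grid and $M>0$, and put $\Gamma=MN^{-9}$. There are measures $\alpha_K\le P|_{X'}$ and $\beta_I\le Q|_{Y'}$, and a subgrid obtained by deleting cells, with two properties. On the subgrid, $\|c-v\|\le M/2$ for some $v$. Off the subgrid, apart from probability $2N^{-4}$, one of $\alpha_K,\beta_I$ is a rising lever of strength $\Gamma$ for $(P_I,Q_K)$ at $c_{IK}=F(P_I,Q_K)$.
\end{lem}
\begin{proof}
Let $\tau=N^{-4}$. If $P(X')$ or $Q(Y')$ is below $\tau$, take the empty subgrid. Otherwise define $a_I$ and $b_K$ by
\[
\sum_KQ(K)(a_I-c_{IK})_+=\Gamma=\sum_IP(I)(c_{IK}-b_K)_+ .
\]
Let $\alpha_K$ be $P$ on the cells with $c_{IK}>b_K$, and let $\beta_I$ be $Q$ on the cells with $c_{IK}<a_I$. One of them is a lever unless $b_K<c_{IK}<a_I$.

Let $v$ be the largest number with $P\{a_I\ge v\}\ge\tau$, so that $P\{a_I>v\}<\tau$. Put $\Delta=2\Gamma/\tau^2$. Integrating $a_I-b_K\le(a_I-c)_++(c-b_K)_+$ over $\{a_I\ge v\}\times\{b_K\le v-\Delta\}$ shows that $Q\{b_K\le v-\Delta\}\le\tau$.

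So, apart from probability $2\tau$, pairs without a lever have both $a_I$ and $b_K$ in $(v-\Delta,v]$. Let these cells form the subgrid. On it, $\|c-v\|\le\Delta+2\Gamma\le M/2$.
\end{proof}

\subsection{Making further announcements nearly irrelevant}

For a message $\ell$ of a sincere Alice with posterior $\mu$, write $\mu_\ell$ for her next posterior and put $D_\ell(y)=\E_\ell|F(\mu_\ell,y)-F(\mu,y)|$.

\begin{lem}\label{l:stable}
Let $\nu$ be Bob's sincere posterior, and let $k$ and $1/\zeta$ be at most $N^{O(1)}$. Alice can send few bits and reach a posterior $\mu$ with the following property. There are a function $U:Y\to[\eps^4,2]$ and a further message of few bits, using public coins, whose posterior $\pi$ satisfies
\[
\E_\nu[D_\ell/U]\le1\ \text{ for every $k$-bit message $\ell$},\qquad
U(y)\le\zeta\,(V(y)+\eps^3)\ \text{ typically},
\]
where $V(y)=\E|F(\pi,y)-F(\mu,y)|$. The further message is not sent.
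\end{lem}
\begin{proof}
At any posterior, let $D$ maximize $\E_\nu\ln(\eps^4+D)$ over the convex hull of the functions $D_\ell$. Put $U=\eps^4+D$. The first-order condition gives $\E_\nu[D_\ell/U]\le1$ for every $\ell$.

The function $D$ is the mean effect of a publicly randomized $k$-bit message. Consider $T$ such messages in succession, with $D_t$ chosen anew at each posterior $\mu_t$. For fixed $y$, $B_t=F(\mu_t,y)$ is a martingale. Let $V_t=\E_t|B_T-B_t|$.

For a dyadic $\lambda\in[\eps^3,1]$, let $\theta$ be the first time that $V_t\le\lambda$. The martingale $B_t-B_{t\wedge\theta}$ has $L^1$ norm at most $\lambda$. Lemma~\ref{l:mart} therefore gives
\[\frac1T\sum_{t<T}\E[D_t;\,V_t\le\lambda]=O\big(\lambda\sqrt{N/T}\big).\]
Dividing by $\lambda$ and summing over $\lambda$, we get $T^{-1}\sum_{t<T}\E[D_t/(V_t+\eps^3)]=O(N^{3/2}T^{-1/2})$. Take $T=\lceil N^5/\zeta^2\rceil$ and stop at a public uniform time $t<T$. The further message consists of the remaining steps.
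\end{proof}

\subsection{The last announcement}

\begin{lem}\label{l:last}
For every constant $a$ there is a constant $a'$ such that the following holds. Let the sincere posteriors be $\mu$ and $\nu$. Let Alice hold reserves $\alpha^*,\alpha_1,\dots,\alpha_n$ and Bob hold $2\beta^*$, each agent's total mass being at most $1$. Let $c\in[0,1]$ and $h\in(0,1]$, and put
\[s=hN^{-a'},\qquad m_k(y)=F_c(\alpha_k,y),\qquad \bar\alpha=\alpha^*+\tfrac12\textstyle\sum_k\alpha_k.\]
Suppose that:
\begin{enumerate}
\item $|F_c(\mu+\bar\alpha,y)|\le s$ and $|F_c(\mu,[y]+\beta^*)|\le s$ on the support of $\nu$.
\item $\|m(y)-m(y')\|_\infty\le N^ah$ on that support, and $\nu\otimes\nu\{\|m(y)-m(y')\|_\infty\le h\}\le\eps^{100}$.
\item Every message $\ell$ of at most $N^{a'}$ bits has $\E J_\ell\le s$, where
\[J_\ell=\E_\nu|F(\mu_\ell-\mu,y)|+|F(\mu_\ell-\mu,\beta^*)|.\]
\end{enumerate}
Then four messages of few bits, starting with Bob, typically give $|A-B|\le\eps$.
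\end{lem}
\begin{proof}
In this proof the implicit exponents depend only on $a$.

\emph{First message.} By (2), typically $\|m(y)\|_\infty>h/2$. Bob announces a coordinate of largest absolute value, say the first, and its value to precision $h/10$. There are few possibilities. We continue to call his sincere posterior $\nu$, at the price of a factor $N^{O(1)}$ in the probability in (2) and in the bound in (3). He creates the reserve $\nu/N$.

Fix $y_0$ in the support of $\nu$, and put $\bar m=|m_1(y_0)|$ and $\phi=m(y_0)/m_1(y_0)$. Define
\[
m_k^t(y)=F_t(\alpha_k,y),\qquad \Phi^t(y)=\frac{\bar m}{h}\Big(\frac{m^t(y)}{m^t_1(y)}-\phi\Big),\qquad\Phi=\Phi^c .
\]
Then $\|\Phi\|_\infty\lesssim1$, and $\|\Phi(y)-\Phi(y')\|_\infty\ge3/4$ except with probability $\eps^{90}$. When $|t-c|\le h/10$ we have $\|\Phi^t-\Phi\|_\infty=O(|t-c|/h)$.

Draw public standard Gaussians $\xi,\xi'\in\mathbb R^n$. Fix $1\le R\lesssim1$ that typically bounds $\|\xi\|_1$, $\|\xi'\|_1$, $\max_y|\langle\xi,\Phi\rangle|$ and $\max_y|\langle\xi',\Phi\rangle|$. Set
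\[
\theta=\frac1{NR},\quad\gamma=\frac\theta{4N},\quad\omega=\frac\gamma{N^3},\quad\kappa=\frac\omega{10NR},\quad\lambda=\frac1{20R},
\]
and write $g=\langle\xi,\Phi\rangle$, $g'=\kappa\langle\xi',\Phi\rangle$ and $z=\xi+\kappa\xi'$. Let $\psi$ be a real Schwartz function whose Fourier transform equals $1$ on $[-1,1]$. Put $\psi_1(u)=N\psi(Nu)$ and $\psi_2(u)=\psi_1(u/\kappa)/\kappa$.

Let $v$ range over the few points in $[-2R,2R]$ of a randomly shifted lattice with spacing $\omega$. Define
\[
W_v=\psi_1(g-v)+\gamma,\qquad d_v=\E_\nu W_v,\qquad\beta_v=W_v\nu+d_v\beta^* .
\]
The measure $\beta_v$ may be signed.

\emph{Second message.} Alice sends $\ell$, which lists $\val(x,\beta_v)$ to precision $\eps^2$ for every $v$ with $d_v\ge\theta/2$. This takes few bits and does not involve $\xi'$. For these $v$ put $t_v=\val(\mu_\ell,\beta_v)$.

Since $F_c(\mu_\ell,\beta_v)=\E_\nu[W_v(y)F_c(\mu_\ell,[y]+\beta^*)]$, we have $|t_v-c|\lesssim s+J_\ell$. Put $e_v(y)=F_{t_v}(\mu_\ell+\bar\alpha,y)$. By (1) and (3) there is $s_1\lesssim s$ such that typically
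\begin{equation}\label{e:good}
|t_v-c|\le s_1\quad\text{and}\quad|e_v(y)|\le s_1
\end{equation}
for all these $v$. For the $y$ that satisfy \eqref{e:good}, define
\[
G_v(y)=\langle z,\Phi^{t_v}(y)\rangle+\frac{\bar m\,e_v(y)}{\lambda h\,m_1^{t_v}(y)} .
\]
For all other pairs $(v,y)$ put $G_v=g+g'$. If $a'$ is large enough, then for every $y$,
\begin{equation}\label{e:close}
|G_v-g-g'|\le\gamma\kappa^2/N^3 .
\end{equation}

\emph{Third message.} Bob sends the $v$ nearest to $g(y)$. He also sends the point $u$ of a randomly shifted lattice with spacing $\eps^2$ for which $G_v(y)\in[u,u+\eps^2)$.

Typically $g(y)$ is at least $\omega/N$ from the boundary of its rounding interval. Then, by \eqref{e:close}, every $y'$ with $G_v(y')\in[u,u+\eps^2)$ sends the same message. Bob's sincere posterior is therefore $\mathbf D(G_v-u)\nu/d$, where $\mathbf D=\eps^{-2}\mathbf 1_{[0,\eps^2)}$ and $d=\E_\nu\mathbf D(G_v-u)$. There are $O(R\eps^{-2})$ possible messages, so typically $d\ge\theta$.

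Decompose
\[
\mathbf D(G_v-u)=\underbrace{(\mathbf D-\mathbf D*\psi_2)(G_v-u)}_{H_2}+\underbrace{(\mathbf D*\psi_2-\mathbf D*\psi_1)(g+g'-u)}_{H_1}+\psi_1(g-v)+E .
\]
The Lipschitz constants of $\psi_2$ and $\psi_1$ are $O(N^2/\kappa^2)$ and $O(N^2)$. Also $|g'|+|u-v|=O(\omega)$. With \eqref{e:close}, this gives $|E|=O(\gamma/N)\le\gamma$ everywhere.

Fix $x$. Apply Lemma~\ref{l:fourier} to $H_1$ using the randomness of $\xi$. Apply it to $H_2$ using the randomness of $\xi'$, conditional on $\xi$ and $\ell$. The second application is valid because $G_v$ is affine in $\xi'$, and its gradient is within $\kappa/10$ of $\kappa\Phi$ in each coordinate.

Both kernels have squared $L^2$ norm $O(\eps^{-2})$. Because of the random shift, the expected sum over the lattice of $u$ is $\eps^{-2}$ times the integral over $u$. So typically, for all $u$ and $v$ at once,
\begin{equation}\label{e:harmless}
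|\E_\nu[(H_1+H_2)f(x,\cdot)]|\le\eps^{20}\qquad\text{and}\qquad|\E_\nu[H_1+H_2]|\le\eps^{20}.
\end{equation}
In particular $\theta/2\le d_v\le2d$.

Multiply Bob's whole posterior by $d$. His reserves become $d\nu/N\ge2\gamma\nu$ and $2d\beta^*$. As part of the third message he thins them to $(\gamma-E)\nu$ and $d_v\beta^*$. His posterior is now exactly $\beta_v+(H_1+H_2)\nu$. By \eqref{e:harmless}, $|A-t_v|\le2\eps^2$.

\emph{Fourth message.} Alice thins each $\alpha_k$ to $w_k\alpha_k$, where
\[
w_k=\tfrac12+\lambda z_k-\lambda\big(\langle z,\phi\rangle+uh/\bar m\big)\mathbf 1_{k=1}\in[0,1].
\]
This leaves $A$ unchanged. For $y$ satisfying \eqref{e:good},
\[
F_{t_v}\Big(\mu_\ell+\alpha^*+\sum_kw_k\alpha_k,\;y\Big)=\frac{\lambda h\,m_1^{t_v}(y)}{\bar m}\,\big(G_v(y)-u\big).
\]
Hence $|B-t_v|\le\eps^2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:upper}}

It suffices to obtain $|A-B|\le3\cdot2^{-N}$ with probability $1-O(1/N)$, using ten messages and $N^{O(1)}$ bits. At the outset Alice creates three reserves $P/N$ and Bob creates three reserves $Q/N$.

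\medskip\noindent\emph{Step 1: messages 1--4.} A \emph{descent} starts from a grid with error $M$ and repeats a move as long as $M>\eps^2$. The move first applies Lemma~\ref{l:refine}. We call the grid of kept cells the \emph{refined grid}. There are three kinds of descent.
\begin{itemize}
\item A \emph{plain} descent continues from the refined grid, with parameter $MN^{-16}$.
\item A \emph{rising} descent starts from an $M$-flat grid. It applies Lemma~\ref{l:lever} to the refined grid and continues from the subgrid, which is $M/2$-flat.
\item A \emph{falling} descent is a rising descent for $1-f$.
\end{itemize}
By \eqref{e:star} and Jensen's inequality, the refined grid of an $M$-flat grid is $3M$-flat.

A descent has $O(N)$ moves. Each agent can tell from her own signal when and why it is first dropped. Exchanging this information, which has few values, shows where the pair $(x,y)$ first leaves the descent.

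The agents run a rising descent from the trivial grid, with $M=1$. If the pair leaves by missing a subgrid, they run a falling descent from the refined grid of that move, with parameter $3M$. If it again leaves by missing a subgrid, they run a plain descent from the refined grid of that move. Before the first move of the second and of the third descent, each cell $K$ is split according to $F(\alpha_K,y)$ and each cell $I$ according to $F(x,\beta_I)$, to precision $\eps^5$. Here $\alpha_K,\beta_I$ come from the last use of Lemma~\ref{l:lever}.

The three exchanges fit in four messages, since the second speaker of one exchange can open the next. There are $O(N^3)$ possible moves in all. So typically the pair avoids every discarded cell and every exceptional set of Lemma~\ref{l:lever}.

Suppose that the pair never leaves some descent. Then the agents announce their cells in its last grid, which has error at most $\eps^2$, and thin their reserves to zero. For each of the few transcripts of the first four messages, the cells form a splitting. So, by the definition of $\rho$, both $A$ and $B$ are within $\lesssim\eps^2$ in mean of functions of the transcript. They have the same mean given the transcript, so typically $|A-B|\le\eps$.

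Otherwise the pair leaves because one signal lies in a scattered cell. Call its owner Bob, the cell $H$, and the radius $\sigma\ge\eps^2N^{-16}$. Let $M$ be the parameter of the last rising or falling move. If $H$ comes from that move, then $M\le N^{16}\sigma$.

\medskip\noindent\emph{Step 2: messages 5 and 6.} Bob announces $H$. His sincere posterior $\nu_0$ is typically $\lesssim Q_H$. In one message Alice then does the following.
\begin{itemize}
\item She announces her cell, and $a_0=F(x,Q_H)$ to precision $\eps^5$.
\item She applies Lemma~\ref{l:sample} to a reserve $P/N$ and the splitting that makes $H$ scattered. This gives reserves $\alpha_1,\dots,\alpha_n$.
\item She applies Lemma~\ref{l:stable}, with $k$ and $\zeta$ to be chosen, and reaches a posterior $\mu$. Write $B_0(y)=F(\mu,y)$.
\item She creates the reserve $\mu/N$ and applies Lemma~\ref{l:sample} to the unsent message of Lemma~\ref{l:stable}. This gives reserves $\alpha'_1,\dots,\alpha'_n$.
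\end{itemize}
Fix $H$ and the first four messages. Alice's informative announcements, with or without the unsent one, form a splitting. Since $\rho(H)\le4\sigma$, typically
\begin{equation}\label{e:small}
\E_{\nu_0}|B_0-a_0|,\quad|B_0(y)-a_0|,\quad V(y),\quad\max_k|F(\alpha_k,y)-F(\alpha_k,Q_H)|\ \lesssim\ \sigma .
\end{equation}
Apply \eqref{e:star} to the last flat grid, whose constant is $v$. Typically $|a_0-v|\lesssim M$ and $\sum_{x\in X'}P(x)|F(x,Q_H)-v|\lesssim M$. With Lemma~\ref{l:sample}(1), typically
\begin{equation}\label{e:offset}
\max_k|F_{B_0(y)}(\alpha_k,y)|\lesssim M+\sigma .
\end{equation}
Finally, apply Lemma~\ref{l:sample}(2) to $f(\cdot,y)-f(\cdot,y')$. Since $H$ is scattered, typically
\begin{equation}\label{e:sep}
Q_H\otimes Q_H\Big\{\max_k|F(\alpha_k,y)-F(\alpha_k,y')|\le\sigma N^{-8}\Big\}\le\eps^{150}.
\end{equation}

\medskip\noindent\emph{Step 3: the start of message 7.} Bob announces the power of two $u$ with $u/2<U(y)\le u$. Let $\nu_1$ be his resulting sincere posterior. We find a scale $\Lambda$, and reserves that are rising and falling levers for $(\mu,[y])$ at $B_0(y)$ of strength $\Gamma$, such that
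\begin{equation}\label{e:scale}
\max(u/\zeta,\eps^2)\lesssim\Lambda\lesssim\sigma,\qquad\Gamma\gtrsim(M+\sigma)\Lambda/\sigma .
\end{equation}
Fix a large constant $C_1$.

\emph{Case 1: $\sigma\le N^{-C_1}M$.} Then $H$ comes from the plain descent, so the two earlier descents have supplied a rising and a falling lever. They can be taken from the initial reserves.

Consider one of them, obtained at a move with parameter $M_1\ge M/3$ and cells $I,K$. Its strength at $c_{IK}$ is $M_1N^{-9}$, and the refined grid has error $M_1N^{-16}$. By the definition of $\rho$ and by \eqref{e:star}, the quantities
\[|F(\alpha_K,y)-F(\alpha_K,Q_K)|,\qquad|F(x,\beta_I)-F(P_I,\beta_I)|,\qquad|F(x,Q_H)-c_{IK}|\]
are typically at most $M_1N^{-11}$. By \eqref{e:small}, so is $|B_0(y)-a_0|$. Moreover, $F(\alpha_K,\cdot)$ and $F(\cdot,\beta_I)$ vary by at most $\eps^5$ on the sincere supports. So at least half of the strength remains for $(\mu,[y])$ at $B_0(y)$. Take $\Lambda=\sigma$. We have $u/\zeta\le2(V(y)+\eps^3)\lesssim\sigma$, so \eqref{e:scale} holds.

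\emph{Case 2: $M<N^{C_1}\sigma$.} Bob creates the reserve $\nu_1/N$. Let $q_+$ be the largest number with $\nu_1\{B_0\ge q_+\}\ge1/N$, and $q_-$ the smallest with $\nu_1\{B_0\le q_-\}\ge1/N$. Typically
\[W=\min\{q_+-B_0(y),\,B_0(y)-q_-\}\ge0.\]
Bob announces the least power of two $\Lambda\ge\max(u/\zeta,W,\eps^2)$. By \eqref{e:small}, $\Lambda\lesssim\sigma$. One of the following holds.
\begin{itemize}
\item $W>\Lambda/2$. The restrictions of Bob's new reserve to $\{B_0\le q_-\}$ and to $\{B_0\ge q_+\}$ are levers of strength $\Lambda/(2N^2)$.
\item $u/\zeta>\Lambda/2$, so that $V(y)\ge\Lambda/8$. Apply the mean zero case of Lemma~\ref{l:sample}(2) to $f(\cdot,y)-B_0(y)$. Typically two of the $\alpha'_k$ are a rising and a falling lever of strength $\gtrsim\Lambda$. Bob announces their indices, and their strengths up to a factor of two. They are scaled down if necessary, so that their strengths are at most $\Lambda$ and still $\gtrsim\Lambda$.
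\item $\Lambda=\eps^2$. Bob announces $B_0(y)$ to precision $\eps^2$, which has few values, and all reserves are thinned to zero. Let $\nu\lesssim\nu_0$ be his posterior. The bit $\ell=\mathbf 1\{F(x,\nu)>F(\mu,\nu)\}$ gives $\E_\mu|A-F(\mu,\nu)|\le\E_\nu D_\ell\lesssim u\le\eps^2$. So the agents typically agree, and they stop.
\end{itemize}
In the first two situations \eqref{e:scale} holds.

\medskip\noindent\emph{Step 4: messages 7--10.} Scale all the $\alpha_k$ by $w=N^{-C_2}\Lambda/\sigma\le1$, and put $\alpha^0=\frac12\sum_k\alpha_k$. By \eqref{e:offset} and \eqref{e:scale}, a large constant $C_2$ ensures $|F_{B_0(y)}(\alpha^0,y)|\le\Gamma/8$. Put $h=w\sigma N^{-8}\gtrsim\Lambda$.

Let $\eta=N^{-O(1)}$. Bob announces $B_0(y)$ and $F(\alpha^0,y)$ to precision $\eta\Lambda$. In Case 2 he also announces the strengths of the levers held by Alice, to the same precision. Each of these has few values. For $B_0$ this follows from \eqref{e:small} in Case 1 and from $0\le W\le\Lambda$ in Case 2.

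Let $\nu\lesssim\nu_0$ be his sincere posterior, given that he has not ended the conversation. Fix $y_0$ in its support and consider
\[
\val(\mu+\alpha^0+\alpha^*,y_0)-\val(\mu,[y_0]+\beta^*).
\]
This is positive when $(\alpha^*,\beta^*)$ is half of the rising lever, and negative when it is half of the falling lever. Choose a convex combination of the two at which it vanishes, and let $c$ be the common value. All unused reserves are thinned to zero.

We now check the hypotheses of Lemma~\ref{l:last}, choosing the constants in order.
\begin{itemize}
\item Hypothesis (2) follows from \eqref{e:small} and \eqref{e:sep}, with an exponent $a$ that does not depend on $\eta$, $\zeta$, $k$ or $b$. This determines $a'$ and $s$, and we set $k=\lceil N^{a'}\rceil$.
\item The two quantities in hypothesis (1) vanish at $y_0$ and vary by $O(\eta\Lambda+\eps^5)$. So (1) holds for a suitable $\eta$.
\item The measure $\beta^*$ is either at most $\nu_1$, or such that $F(\cdot,\beta^*)$ varies by at most $\eps^5$ on the support of $\mu$. Since $U\le u$ on the support of $\nu_1$, Lemma~\ref{l:stable} gives $\E J_\ell\lesssim u+\eps^5\lesssim\zeta\Lambda$. The implicit exponent does not depend on $\zeta$, so (3) holds for a suitable $\zeta=N^{-O(1)}$.
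\end{itemize}
Finally, take $b=N^{O(1)}$ larger than four times the combined length of all cell names and of Alice's informative announcements in Step 2, sent or not. None of these lengths depends on $b$. The first message of Lemma~\ref{l:last} completes message 7, so the conversation ends with message 10.

\medskip\noindent\emph{Step 5: removing the coins.} Let $L$, with $N\le L\le N^{O(1)}$, bound the length of the protocol for all instances. Call a signal \emph{heavy} if its probability exceeds $2^{-10L}$. An agent with a heavy signal names it in her first message, and the other replies with $f(x,y)$ to precision $\eps$. Otherwise they run the protocol for the prior conditioned on both signals being light. We may assume that both light sets have probability at least $1/N$, since otherwise this event is negligible. The conditional probability of each signal is then at most $N2^{-10L}$.

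Fix the public coins by averaging. Then draw the private coins once and for all, independently for each signal value. On average over this draw, the joint law of the signals and the transcript is unchanged.

For a fixed transcript, Alice's likelihood $p(x)$ is replaced by independent Bernoulli variables with means $p(x)$. The sums $\sum_xP(x)p(x)$ and $\sum_xP(x)p(x)f(x,y)$, whose ratio is $B$, now have variance at most $N2^{-10L}$. By Chebyshev's inequality and a union bound over transcripts, they typically move by at most $2^{-3L}$. At the realized transcript the first sum is typically at least $2^{-L}/N$. So $B$ typically moves by less than $\eps$, and the same holds for $A$. Some draw of the coins therefore gives the required deterministic protocol. \qed

\subsection{Proof of Theorem \ref{t:lower}}\label{s:lower}

Let $x,y:\{1,\dots,m\}\to\{1,\dots,m\}$ be independent and uniform. Put $z_0=1$, with $z_t=x(z_{t-1})$ for odd $t$ and $z_t=y(z_{t-1})$ for even $t$. We use the following theorem of \cite{yehudayoff}. Suppose a $k$-message protocol in which Bob speaks first computes the parity of $z_k$ with error at most $1/3$ on these inputs. Then its length is $\Omega(m/k)-O(k\log m)$. Put $k=r+1$. Every $r$-message protocol is of this form, after adding an empty message.

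Let $w_t=(4m)^{-t}$ and $f=\sum_{t=1}^k(z_t-1)w_t$. The terms after the $t$-th add up to at most $w_t/3$.

Fix a transcript, including any public coins, and work under its product posterior. Put $c=\E f$ and $e=\E|A-B|$. The variables $A$ and $B$ are independent and have mean $c$. Hence $\E|A-c|\le e$ and $\E|B-c|\le e$.

We define guesses $\hat z_t$ recursively, starting from $\hat z_0=1$. Let $\hat z_t\in\{1,\dots,m\}$ bring $\sum_{s\le t}(\hat z_s-1)w_s$ nearest to $c$. For odd $t$ let $d_t=|x(\hat z_{t-1})-\hat z_t|$, and for even $t$ use $y$ in place of $x$. Put $e_t=\sum_{s\le t}w_s\E d_s$.

Let $t$ be odd; the even case is symmetric. Put
\[f_t=\sum_{s<t}(\hat z_s-1)w_s+(x(\hat z_{t-1})-1)w_t.\]
Considering the first wrong guess before $t$, if there is one, gives $|f-f_t|\le w_t/3+2\sum_{s<t}w_sd_s$. Since $f_t$ is a function of $x$, it follows that
\[
\E\,(|f_t-c|-w_t/3)_+\le e+2e_{t-1}.
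\]
By the choice of $\hat z_t$ we have $|f_t-c|\ge w_t(d_t-1/2)$. So the left side is at least $w_t\E d_t/6$. Hence $e_t\le13e_{t-1}+6e$, which gives $e_k\le13^ke$ and
\[
\Pr(z_k\ne\hat z_k)\le e_k/w_k\le(52m)^ke .
\]
Average over transcripts, and take $m=\lfloor(3\eps)^{-1/k}/52\rfloor$. The transcript then determines $z_k$ with error at most $1/3$. After the coins are fixed, Yehudayoff's theorem gives length $\Omega_r(\eps^{-1/(r+1)})$. \qed

\end{document}
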